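# Whose Bias, When Evidence Can Be Hidden or Falsified?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An investigator privately gathers costly evidence to convince a Bayesian decision-maker that a defendant is guilty. Either party may overrate the prior probability of guilt. We solve the game in which the investigator can hide evidence and the game in which she can falsify it. With hiding, conviction occurs when a CUSUM statistic crosses an explicit threshold. Wrongful convictions rise, but by a factor below two. A unit of the investigator's bias does no more harm than $a/(1-a)$ units of the decision-maker's, where $a$ is the standard of proof. Both constants are sharp. With falsification no such exchange rate exists: an arbitrarily small bias of the investigator can do more harm than an arbitrarily large bias of the decision-maker.

***JEL Classifications:*** D82, D83, K42

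> *It is better that ten guilty persons escape than that one innocent suffer.*
> William Blackstone

## 1 Introduction

Should an innocent suspect be more afraid of a prejudiced detective or a prejudiced jury, if the detective need not show the jury what she found? Jain and Whitmeyer (2021) compare the two prejudices when law enforcement is honest. They leave open what happens when it can withhold exculpatory evidence or lie. This paper answers that question in Wald's model of investigation, where evidence arrives continuously at a constant cost per unit of time.

We keep their three parties: a defendant, law enforcement ($L$), who wants a conviction, and a decision-maker ($DM$), who convicts when his belief reaches $a$. We ask three questions. 1. What will a rational $DM$ accept as proof when the record may have been edited? 2. How much does the editing harm an innocent defendant? 3. Whose bias is worse?

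Under mandatory disclosure the $DM$'s belief is a fixed function of $L$'s, and the problem reduces to static persuasion. That reduction fails here. What the $DM$ demands depends on how much he thinks $L$ has discarded. That depends on how long she persists, which depends on her bias and on what he demands.

Nevertheless, the hiding game has an explicit solution. $L$ presents only what she found after her case was at its weakest, and the $DM$ discounts it by a constant. This equilibrium is the best for $L$, and the worst for the defendant, within a natural class of conviction rules. When guilt is a priori unlikely, it is asymptotically the best for $L$ among all equilibria. The discount is correct on average but too small for the marginal case, so hiding raises the rate of wrongful conviction. No form of misconduct can double that rate.

The answer to the third question depends on the kind of misconduct. Measure a bias by the factor by which it inflates the prior odds of guilt. Under hiding, the two biases trade off at Blackstone's ratio, $a/(1-a)$. In particular, the $DM$'s bias is worse than an equal bias of $L$ in every environment if and only if $a\le 1/2$. Under lying, the comparison breaks down at every standard of proof. There are environments in which any bias of $L$ of a given size produces convictions while a much larger bias of the $DM$ produces none.

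### 1.1 Related Work

The model of bias is that of Jain and Whitmeyer (2021), whose foundation for information costs comes from Morris and Strack (2017). Differences in priors also drive information acquisition in Che and Kartik (2009). Henry and Ottaviani (2014, 2019) study the Wald persuasion game and also consider a sender who can misrepresent her findings. Section 4 follows them, and Kartik (2009), in treating a lie as a costly inflation of the result. McClellan (2022) derives approval thresholds that depend on the running minimum of public evidence. There the dependence keeps the agent from quitting, whereas here it is forced by concealment.

Hidden experimentation has been studied with a sample size fixed in advance (Henry, 2009), with discrete tests (Felgenhauer and Schulte, 2014; Herresthal, 2022), and with freely designed experiments (Felgenhauer and Loerke, 2017; Lou, 2023; Dai, Fudenberg and Pei, 2026). Henry (2009) already finds that secrecy can induce extra research. In Jiang (2019), a sender with an exogenous list of signals may conceal the early ones, and her payoff depends on her most favorable truncation. That is a discrete relative of our statistic. Daughety and Reinganum (2018) model prosecutors who suppress exculpatory evidence. To our knowledge, the Wald game with selective disclosure has not been solved before, nor have the two biases been compared under hiding or lying.

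The CUSUM statistic is due to Page (1954), and Moustakides (1986) proved it optimal for detecting a change in distribution. The Brownian identities that we use for it are classical (Taylor, 1975; Lehoczky, 1977).

## 2 The Model

The defendant is innocent ($\theta=-1$) or guilty ($\theta=1$). We write $\mathbb P_I$ and $\mathbb P_G$ for probabilities in the two states. The true prior probability of guilt is $\mu$, with odds $m=\mu/(1-\mu)$. $L$'s prior odds are $\ell=\beta_L m$ and the $DM$'s are $\beta_{DM}m$. The *bias profile* $\beta=(\beta_L,\beta_{DM})\ge(1,1)$ is common knowledge.

The $DM$ convicts if and only if his posterior is at least $a\in(0,1)$. With $A=a/(1-a)$, he therefore requires a likelihood ratio of at least
$$K=\frac{A}{\beta_{DM}\,m}.$$
We assume $K>1$ and write $k=\ln K$.

$L$ observes $Z_t=\theta t+\sqrt2\,W_t$, where $W$ is a Brownian motion, until a stopping time $\tau$ of her choice. Units are chosen so that $Z_t$ is the log-likelihood ratio of guilt. She pays $1$ per unit of time and receives $v>0$ from a conviction. This is the log-likelihood cost of Jain and Whitmeyer.

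Let $\lambda$ and $\gamma$ be the probabilities of convicting an innocent and a guilty defendant. Multiplied by $1+\ell$, $L$'s expected payoff before any cost of lying is
$$U=(v\lambda-\mathbb E_I\tau)+\ell\,(v\gamma-\mathbb E_G\tau).$$
However $L$ communicates, Bayes' rule implies that in equilibrium
$$\gamma\ge K\lambda. \tag{1}$$
If $L$ gives up only when $Z=-n$, then $1-\gamma=e^{-n}(1-\lambda)$, and (1) becomes
$$\lambda\le\lambda_K(n):=\frac{1-e^{-n}}{K-e^{-n}} .$$
The function $\lambda_K(n)$ increases in $n$ and decreases in $K$.

One more function appears throughout. With $\psi(w)=e^w-1-w$, let
$$V(y,w)=\frac{\psi(w)+ye^w\psi(-w)}{1+ye^w}.$$
This is the reward at which an investigator with odds $y$ is just willing to try to raise $Z$ by $w$. It decreases in $y$ and increases in $w$.

**Condition 2.1.** $v>V(\ell,k)$.

In the benchmark with full disclosure, $L$ investigates if and only if Condition 2.1 holds. She then stops at $Z=k$ or at $Z=-n_{\rm open}$, where $n_{\rm open}$ solves
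$$V(\ell e^{-n},k+n)=v. \tag{2}$$
This is Jain and Whitmeyer's first-order condition in our notation. The rate of wrongful conviction is $\lambda_{\rm open}=\lambda_K(n_{\rm open})$. If Condition 2.1 fails, we set $n_{\rm open}=0$.

## 3 Hiding and its Effects

### 3.1 When Law Enforcement Can Hide Evidence

A *stretch* is the path of increments of $Z$ over an interval $[s,t]\subseteq[0,\tau]$. Its *weight* is $Z_t-Z_s$. $L$'s *report* is any finite list of non-overlapping stretches. The $DM$ sees each reported stretch in full, but he sees neither their dates nor $\tau$.

A *standard* is the set of reports after which the $DM$ convicts. We consider standards for which the first time $T$ at which $L$ holds an accepted report is well defined and is a stopping time, possibly infinite. $L$ chooses when to quit and obtains a conviction if $T$ comes no later. She quits when indifferent.

In an *equilibrium*, $L$'s strategy is optimal and the standard agrees with the $DM$'s beliefs, which obey Bayes' rule on the path. Off the path they are unrestricted, since any report could have been cut from a record of any total weight.

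The heaviest stretch ending at time $t$ has weight
$$X_t=Z_t-\min_{s\le t}Z_s,$$
which is the CUSUM statistic. For $n>0$, define
$$H(n)=\ln\left(1+\frac{n}{D(n)}\right),\qquad D(n)=\ln\frac{K-e^{-n}}{K-1}.$$

**Theorem 3.1.** *Assume Condition 2.1. The equation*
$$V\big(\ell e^{-n},H(n)\big)=v \tag{3}$$
*has a unique solution $n^*>0$. With $h^*=H(n^*)$, the following is an equilibrium.*

- *The $DM$ convicts if and only if some reported stretch has weight at least $h^*$.*
- *$L$ investigates until $X_t=h^*$ or $Z_t=-n^*$. In the first case she reports the stretch since the minimum of $Z$. In the second she drops the case.*

*The $DM$'s posterior at conviction is exactly $a$. The conviction rates are $\lambda_{\rm hide}=\lambda_K(n^*)$ and $\gamma_{\rm hide}=K\lambda_{\rm hide}$.*

We call this the *CUSUM equilibrium*. The weight $H(n)$ makes convictions just credible when $L$ is willing to discard up to $n$ units of exculpatory evidence. Equation (3) makes her indifferent about one last attempt. Although the $DM$ sees the whole reported path, its shape tells him nothing about what was discarded. If Condition 2.1 fails, we set $\lambda_{\rm hide}=0$.

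### 3.2 Which Equilibrium?

Skeptical beliefs off the path can support other standards, including one that never convicts. Two results single out the CUSUM equilibrium.

**Definition 3.2.** A standard is *plain* if both of the following hold.

(a) Whenever a report is accepted, one of its stretches would be accepted alone.

(b) Deleting an opening segment of nonpositive weight from an accepted stretch leaves an accepted stretch.

A plain standard may depend in any way on the length and shape of a stretch. It may not add up cherry-picked fragments or reward $L$ for opening with exculpatory material.

**Theorem 3.3.** *Assume Condition 2.1.*

*(i) Among equilibria with plain standards, the CUSUM equilibrium maximizes $L$'s payoff, $\lambda$ and $\gamma$.*

*(ii) Fix $a$ and $\beta$. Let $\mu\to0$ with $v\mu\to\nu$, where $\nu(\beta_L+\beta_{DM}/A)>1$. The supremum of $L$'s payoff over all equilibria, plain or not, divided by her payoff in the CUSUM equilibrium, tends to $1$. Along any sequence of equilibria whose payoff ratio tends to $1$, so do $\lambda/\lambda_{\rm hide}$ and $\gamma/\gamma_{\rm hide}$.*

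By part (i), the usual sender-preferred selection agrees with a max-min criterion for the defendant. In part (ii), the reward grows just fast enough to keep an unlikely suspect worth investigating. Its proof rests on one fact common to all standards: old evidence can always be discarded, so a veteran of the case never quits before a newcomer with the same belief.

### 3.3 How Much Harm?

**Theorem 3.4.** *(i) Let $L$ be able to drop the case for free and to communicate in any way whatever, at nonnegative cost. In every equilibrium, $\lambda<2\lambda_{\rm open}$ if Condition 2.1 holds, and $\lambda=0$ otherwise.*

*(ii) Under Condition 2.1, $\lambda_{\rm hide}>\lambda_{\rm open}$. The ratio $\lambda_{\rm hide}/\lambda_{\rm open}$ can be arbitrarily close to $2$.*

Hiding hurts the innocent even though the $DM$ is not fooled. The reason is that $k<H(n)<k+n$. His markup covers what $L$ hides in a typical conviction, but her last attempt hides the most. Strong cases thus subsidize weak ones, and she persists longer.

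For example, take $\mu=1/2$, $a=0.9$, $v=2$ and no bias. Hiding raises the required likelihood ratio from $9$ to about $10.1$. It raises the rate of wrongful conviction from about $1.7\%$ to about $2.5\%$.

### 3.4 Whose Bias?

Fix $a$. Say that a profile $\beta'$ is *always worse* than $\beta$ if it yields a weakly higher rate of wrongful conviction for every $(\mu,v)$ at which both profiles have $K>1$.

**Theorem 3.5.** *The rate $\lambda_{\rm hide}$ is nondecreasing in each party's bias, and strictly increasing where it is positive. Under hiding, $\beta'$ is always worse than $\beta$ if and only if*
$$\beta'_{DM}\ge\beta_{DM}\qquad\text{and}\qquad \beta'_{DM}+\frac{a}{1-a}\,\beta'_L\ \ge\ \beta_{DM}+\frac{a}{1-a}\,\beta_L .$$

To compare equal biases, take $\beta=(b,1)$ and $\beta'=(1,b)$ with $b>1$. The second inequality becomes $a\le1/2$. Under a preponderance standard, then, the $DM$'s bias is always the worse one. Under any stricter standard, either can be.

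At Blackstone's ratio of ten, an investigator who overstates the odds by 10% can do more harm than a juror who overstates them by 90%. She can never do more harm than a juror who doubles them. The proof also applies to the full-disclosure benchmark, so hiding changes the level of harm but leaves this ordering intact.

## 4 What If Law Enforcement Lies?

Now let the $DM$ see only a claim about $Z_\tau$. Understating is free. Overstating by $f$ costs $L$ an amount $\kappa(f)$, where $\kappa$ is continuous, strictly increasing and unbounded, with $\kappa(0)=0$.

A standard is a threshold $h$, possibly infinite. After stopping, $L$ either drops the case or claims $h$ and receives $v-\kappa((h-Z_\tau)^+)$. A threshold and a best response form an equilibrium if they satisfy (1). We impose no rule for breaking ties.

Define $\bar w(y)$ by $V(y,\bar w(y))=v$, and let
$$\mathcal W(y)=\operatorname*{arg\,max}_{0\le w\le \bar w(y)}\Big\{w+\kappa^{-1}\big(v-V(y,w)\big)\Big\},$$
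$$n_{\rm lie}=\sup\big\{n>0:\ \max\mathcal W(\ell e^{-n})\ge k+n\big\},$$
with $\sup\emptyset=0$. If $L$ gives up at odds $y$, then $\mathcal W(y)$ lists the amounts of real evidence, measured from that point, with which she is willing to go to trial.

**Theorem 4.1.** *There is an equilibrium that maximizes both $L$'s payoff and $\lambda$. Its rate of wrongful conviction is $\lambda_{\rm lie}=\lambda_K(n_{\rm lie})$. This rate is at most $\lambda_{\rm open}$ and is nondecreasing in each party's bias.*

An anticipated lie deceives nobody and acts as a tax on convictions. Hence $\lambda_{\rm lie}\le\lambda_{\rm open}\le\lambda_{\rm hide}$. The comparison between the two biases, however, changes completely.

**Theorem 4.2.** *Let $\kappa(f)=2f$ and fix any $a$. Under lying, $\beta'$ is always worse than $\beta$ if and only if $\beta'_{DM}\ge\beta_{DM}$ and $\beta'_L\ge\beta_L$. Moreover, if $\beta'_L<\beta_L$, then, however large $\beta'_{DM}$ is, there is a pair $(\mu,v)$ with*
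$$\lambda_{\rm lie}(\beta')=0<\lambda_{\rm lie}(\beta).$$

A claim is credible only if $L$ would rather find evidence than fake it. Her choice depends on how quickly she expects real evidence to arrive, and so on her own belief. A prejudiced investigator expects to find evidence, so she looks for it and can be believed. An unprejudiced one would fake it, and even a prejudiced $DM$ will not convict on her word.

## 5 Discussion

In our setting, reducing either party's bias helps the innocent, and the priority depends on the standard of proof and on the misconduct that is feasible. If evidence can only be hidden, the $DM$'s bias deserves priority under a preponderance standard, and $L$'s bias can matter more under a criminal one. If evidence can be falsified, the $DM$'s bias never deserves unconditional priority. The same conclusions apply to a drug sponsor who chooses which part of a trial to report, or a fund that chooses when its track record begins.

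Three limits should be noted. First, we assume a constant flow cost. Jain and Whitmeyer's finding that $L$'s bias can help is for the variance cost, so we do not contradict it. That cost is less suited to hiding, because under it sampling forever has a bounded expected cost. If $v$ exceeds that bound, $L$ retries until she meets any attainable standard, and no conviction is credible.

Second, we prove exact optimality of the CUSUM equilibrium only among plain standards. For arbitrary standards we have the asymptotic result in Theorem 3.3(ii) and the bound in Theorem 3.4(i). Whether it is exactly optimal for $L$ among all standards remains open.

Third, only Theorem 3.4(i) covers an investigator who hides and lies at the same time.

## A Omitted Proofs

### A.1 Preliminaries

Write $N_t=-\min_{s\le t}Z_s$, so that $X=Z+N$. Let $\rho_s$ be the first time at which $Z=-s$.

An optimal $\tau$ is integrable in both states. For such $\tau$, we have $d\mathbb P_G/d\mathbb P_I=e^{Z_\tau}$ on events observed by time $\tau$. Wald's identities give $\mathbb E_I\tau=-\mathbb E_IZ_\tau$ and $\mathbb E_G\tau=\mathbb E_GZ_\tau$. Hence
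$$\mathbb E_I\tau+\ell\,\mathbb E_G\tau=\mathbb E_I\Phi(e^{Z_\tau}),\qquad \Phi(x)=x-1-\ln x+\ell(x\ln x-x+1). \tag{A1}$$
Direct substitution shows that, for $x'\ge x$,
$$\Phi(x')-\Phi(x)-(x'-x)\Phi'(x)=(1+\ell x')\,V\big(\ell x,\ln(x'/x)\big). \tag{A2}$$

**Claim A.1.** *For $w>0$, $V$ is strictly decreasing in $y$. It is strictly increasing in $w$, from $0$ to $\infty$. The function $H$ is strictly increasing in $K$, and strictly increasing in $n$ from $k$ to $\infty$. Moreover, $H(n)<k+n$.*

*Proof.* With $p=ye^w/(1+ye^w)$, we have $V=(1-p)\psi(w)+p\,\psi(-w)$ and $\psi(w)>\psi(-w)$. Also,
$$V_w=(1-p)^2(e^w-1)+2p(1-p)w+p^2(1-e^{-w})>0.$$
These facts give the statements about $V$.

The function $D$ is bounded, strictly concave in $n$ and strictly decreasing in $K$, with $D(0)=0$ and $D'(n)=1/(Ke^n-1)$. So $n/D(n)$ increases from $K-1$ to $\infty$. Finally, $D(n)>nD'(n)$ gives $H(n)<k+n$. ∎

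**Claim A.2.** *Take a plain standard with $T>0$, $\mathbb P_I(T<\infty)>0$ and $\mathbb E_G[T\wedge\rho_s]<\infty$ for some $s>0$. Under $\mathbb P_I$, the depth $N_T$ is exponential with some rate $r>0$. It is independent of the stretch from the minimum of $Z$ to $T$.*

*Let $S=e^{X_T}$. Then $S>1$ and $\mathbb E_IS=1+1/r$. Quitting at $\rho_n$ gives $1-\lambda=e^{-rn}$, $1-\gamma=e^{-(1+r)n}$ and*
$$U=\int_0^n e^{-rs}\big(\pi_I+\ell e^{-s}\pi_G\big)\,ds, \tag{A3}$$
*where $\pi_I=r\,\mathbb E_I[v-\psi(\ln S)]$ and $\pi_G=r\,\mathbb E_I[S(v-\psi(-\ln S))]$. For this strategy,*
$$\gamma\ge K\lambda\iff\ln(1+1/r)\ge H(n), \tag{A4}$$
*and equality on one side implies equality on the other.*

*Proof.* If $X_T=0$, the accepted stretch ending at $T$ would have nonpositive weight. By Definition 3.2(b), the empty stretch would be accepted, contradicting $T>0$. So $S>1$, and $\{T>\rho_s\}=\{N_T>s\}$ almost surely.

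A stretch that begins before $\rho_s$ and ends after it opens with a segment of nonpositive weight, which can be deleted. Thus, on $\{T>\rho_s\}$, the problem starts afresh at $\rho_s$. The strong Markov property yields the exponential law and the independence. It also shows that $T\wedge\rho_n$ is integrable in both states for every $n$.

Changing measure,
$$\mathbb P_G(\rho_n<T)=e^{-(1+r)n},\qquad \mathbb P_G(T<\rho_n)=\mathbb E_IS\cdot\frac{r}{1+r}\big(1-e^{-(1+r)n}\big).$$
These sum to one, so $\mathbb E_IS=1+1/r$. For $\tau=T\wedge\rho_n$, Wald's identities give
$$\mathbb E_I\tau=\mathbb E_I[N_\tau-X_\tau]=\lambda\left(\frac1r-\mathbb E_I\ln S\right)=\lambda\,\mathbb E_I\psi(\ln S),$$
$$\mathbb E_G\tau=\mathbb E_G[X_\tau-N_\tau]=\frac{\gamma}{1+r}\big(r\,\mathbb E_I[S\ln S]-1\big)=\frac{r\gamma}{1+r}\,\mathbb E_I[S\psi(-\ln S)].$$
Hence $U=\lambda\pi_I/r+\ell\gamma\pi_G/(1+r)$, which is (A3). Finally, $\gamma\ge K\lambda$ rearranges to $rn\le D(n)$, which is (A4). ∎

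### A.2 Theorem 3.1 Proof

By Claim A.1, the left side of (3) increases strictly and continuously from $V(\ell,k)$ to $\infty$. So $n^*$ exists and is unique.

*$L$'s strategy is optimal.* Here $T$ is the first time at which $X=h^*$. Since $\psi'(0)=0$, Itô's formula shows that, up to $T$, the process $\psi(X_t)-t$ is a $\mathbb P_I$-martingale and $\psi(-X_t)-t$ is a $\mathbb P_G$-martingale. Thus $T$ is integrable in both states, and every $\tau\le T$ satisfies $\mathbb E_I\tau=\mathbb E_I\psi(X_\tau)$ and $\mathbb E_G\tau=\mathbb E_G\psi(-X_\tau)$. Therefore
$$U=\mathbb E_I\Big[(1+\ell e^{Z_\tau})\Big(v\,\mathbf 1_{\{\tau=T\}}-V(\ell e^{-N_\tau},X_\tau)\Big)\Big].$$
If $L$ quits, the integrand is nonpositive, and it is zero when $X_\tau=0$. If she obtains a conviction, then by (3) it has the sign of $n^*-N_T$. Quitting at $\rho_{n^*}$ therefore maximizes the integrand path by path. Quitting earlier is strictly worse, since it forgoes a positive probability of a conviction with $N_T<n^*$.

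*The $DM$'s rule is optimal.* Apply Claim A.2 with $S\equiv e^{h^*}$. Then (A4) holds with equality, so $\gamma=K\lambda$ and $\lambda=\lambda_K(n^*)$.

Under $\mathbb P_I$, the stretch from the minimum to $T$ is independent of $N_T$. The likelihood ratio of the whole record is $e^{h^*-N_T}$. So every stretch reported on the path has the same likelihood ratio, which must be $\gamma/\lambda=K$. A dropped case has likelihood ratio $e^{-n^*}<K$. Off the path, let the $DM$ take the log-likelihood ratio to be the largest reported weight minus $h^*-k$. ∎

### A.3 Theorem 3.3 Proof

Fix an equilibrium with $\lambda>0$ and any standard. Let $F(y)$ be the supremum of $U$ against this standard for an investigator with prior odds $y$. As a supremum of affine functions, $F$ is convex, and $0\le F(y)\le v(1+y)$. Since $L$ quits when indifferent, $F(\ell)>0$.

**Claim A.3.** *There is $\bar y\in(0,\ell)$ such that $F(\bar y)=0$, $F>0$ above $\bar y$, and $L$ quits only when her odds are at most $\bar y$.*

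*Proof.* $L$ can always ignore her record and start again, so she quits only at odds where $F=0$. By (1), $1-\gamma<1-\lambda$, so she sometimes quits at odds below $\ell$. The zero set of $F$ is an interval that excludes $\ell$. Let $\bar y$ be its largest point. ∎

**Part (i).** Let the standard be plain, and put $n=\ln(\ell/\bar y)$. $L$ does not quit before $\rho_n$. At $\rho_n$ her record is useless, so continuing is worth $F(\bar y)=0$ and she quits. Claim A.2 applies. Since $n$ maximizes (A3),
$$\pi_I+\bar y\,\pi_G=0,\qquad U=\pi_G\int_0^ne^{-rs}(\ell e^{-s}-\bar y)\,ds>0. \tag{A5}$$
Define $h$ by $V(\bar y,h)=v$. We compare the given standard with the CUSUM standard of threshold $h$.

The first equation in (A5) says that
$$v(1+\bar yS)-\psi(\ln S)-\bar yS\psi(-\ln S)$$
has mean zero. This expression is concave in $S$. By Jensen's inequality, $V(\bar y,\ln\mathbb E_IS)\le v$, that is,
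$$\ln(1+1/r)\le h. \tag{A6}$$

Next, the CUSUM standard with threshold $w$ has
$$\pi_I(w)=\frac{v-\psi(w)}{e^w-1},\qquad \pi_G(w)=\frac{e^w(v-\psi(-w))}{e^w-1}.$$
The pair $(\pi_I,\pi_G)$ is the average of $(\pi_I(w),\pi_G(w))$ under the probability measure $r(e^w-1)\,\mathbb P_I(X_T\in dw)$. Differentiating,
$$\pi_I'(w)=-\frac{e^w(v+\psi(-w))}{(e^w-1)^2}<0,\qquad \frac{\pi_G'(w)}{\pi_I'(w)}=c(w):=\frac{v+\psi(w)}{v+\psi(-w)}.$$
The derivative of $c$ has the sign of $e^w(v+\psi(-w))-v-\psi(w)$. This is positive, because $e^w\psi(-w)\ge\psi(w)$ is equivalent to $w/2\ge\tanh(w/2)$.

It follows that $\pi_G(w)-c(h)\pi_I(w)$ is maximized at $w=h$. Average this inequality over $w$, and substitute $\pi_I=-\bar y\pi_G$ and $\pi_I(h)=-\bar y\pi_G(h)$. The result is $\pi_G\le\pi_G(h)$. Together with (A5) and (A6), this shows that $U$ is at most what $L$ can obtain against the CUSUM threshold $h$.

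By (A4) and (A6), $H(n)\le h$. So $V(\ell e^{-n},H(n))\le v$, which gives $n\le n^*$. Then $\bar y\ge\ell e^{-n^*}$, and hence $h\ge h^*$. $L$ prefers a lower threshold, so $U$ is at most her payoff in the CUSUM equilibrium. Finally,
$$\lambda\le\lambda_K(n)\le\lambda_{\rm hide},\qquad \gamma=1-e^{-n}(1-\lambda)\le\gamma_{\rm hide}.$$

**Part (ii).** Let the standard be arbitrary, and put $\xi=1-\gamma$. We begin with an exact bound, using an exchange argument in the style of Topkis (1978).

**Claim A.4.** $U\le v\ell\,(1-\xi+\xi\ln\xi)$.

*Proof.* Fix $y\in(\bar y,\ell)$ and let $s=\ln(\ell/y)$. By Claim A.3, $L$ quits only after $\rho_s$. Since $\mathbb P_G(\rho_s<\infty)=y/\ell$,
$$\mathbb P_G(\text{quit}\mid\rho_s<\tau)\ge\xi\ell/y.$$

Condition on $\rho_s<\tau$ and restart the clock at $\rho_s$. The earlier record has the same conditional law in both states, because its likelihood ratio is constant. It can therefore serve as an independent randomization device.

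Let $T_1$ be $L$'s remaining time to an accepted report. Let $\sigma_1$ be her remaining time to quitting, with $\sigma_1=\infty$ if she obtains a conviction. Now consider a newcomer with odds $y$ who can report only evidence obtained after $\rho_s$. Let $T_2\ge T_1$ be the newcomer's time to an accepted report, and let $\sigma_2$ be an $\varepsilon$-optimal quitting time for her.

Write $g(T,\sigma)=v\mathbf 1_{\{T\le\sigma\}}-T\wedge\sigma$. On every path,
$$g(T_1,\sigma_1\vee\sigma_2)+g(T_2,\sigma_1\wedge\sigma_2)\ \ge\ g(T_1,\sigma_1)+g(T_2,\sigma_2).$$
If $\sigma_2\le\sigma_1$, the two sides coincide. If $\sigma_1<\sigma_2$, then $\sigma_1<T_1\le T_2$, so $g(T_1,\sigma_1)=g(T_2,\sigma_1)$, while $g(T_1,\sigma_2)\ge g(T_2,\sigma_2)$.

Since $\sigma_1$ is optimal for $L$, taking expectations shows that $\sigma_1\wedge\sigma_2$ is $\varepsilon$-optimal for the newcomer. This strategy fails whenever $L$ quits. So it convicts a guilty defendant with probability at most $1-\xi\ell/y$, and its payoff is affine in the prior odds with slope at most $v(1-\xi\ell/y)$.

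Letting $\varepsilon\to0$, the left derivative of $F$ at $y$ is at most $v(1-\xi\ell/y)$. Therefore
$$F(\ell)\le v\int_{\bar y}^{\ell}\Big(1-\frac{\xi\ell}{y}\Big)dy\le v\int_{\xi\ell}^{\ell}\Big(1-\frac{\xi\ell}{y}\Big)dy=v\ell(1-\xi+\xi\ln\xi).\qquad∎$$

For a second bound, Wald's identity and Jensen's inequality give
$$\mathbb E_I\tau\ge\lambda\ln\frac{\lambda}{\gamma}+(1-\lambda)\ln\frac{1-\lambda}{\xi}.$$
Since $\lambda\le1/K\to0$, it follows that, uniformly over equilibria,
$$U\le v\lambda+v\ell(1-\xi)+(1-1/K)\ln\xi+o(1),\qquad v\lambda\le\frac vK(1-\xi). \tag{A7}$$

In the limit, $v\ell\to\nu_1:=\nu\beta_L$ and $v/K\to\nu_2:=\nu\beta_{DM}/A$, with $\nu_1+\nu_2>1$. Take a sequence of equilibria along which $\xi$ converges. Its limit is positive, by (A7) and $U\ge0$. At that limit, $\limsup U$ is at most the smaller of
$$E(\xi)=\nu_1(1-\xi+\xi\ln\xi)\qquad\text{and}\qquad J(\xi)=(\nu_1+\nu_2)(1-\xi)+\ln\xi .$$
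These two functions are equal at the unique $\xi^*\in(0,1)$ that solves
$$\nu_1\xi+\nu_2\frac{1-\xi}{\ln(1/\xi)}=1. \tag{A8}$$
Since $(1-\xi)/\ln(1/\xi)>\xi$, we have $\xi^*<1/(\nu_1+\nu_2)$. So $J$ is strictly increasing on $(0,\xi^*]$, while $E$ is strictly decreasing. Hence $\min\{E,J\}\le J(\xi^*)$, with equality only at $\xi^*$, and $J(\xi^*)=E(\xi^*)>0$.

The CUSUM equilibrium attains this bound. For fixed $n$, we have $e^{H(n)}/K\to n/(1-e^{-n})$. So $v/V(\ell e^{-n},H(n))$ tends to the left side of (A8) at $\xi=e^{-n}$. By monotonicity in $n$, $e^{-n^*}\to\xi^*$. Then $\gamma_{\rm hide}=K\lambda_{\rm hide}\to1-\xi^*$, and $L$'s payoff satisfies
$$\lambda_{\rm hide}\big(v-\psi(h^*)\big)+\ell\gamma_{\rm hide}\big(v-\psi(-h^*)\big)\to J(\xi^*).$$
Finally, any sequence of equilibria with $U\to J(\xi^*)$ must have $\xi\to\xi^*$. Then (A7) forces $v\lambda\to\nu_2(1-\xi^*)$, which is also the limit of $v\lambda_{\rm hide}$. ∎

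### A.4 Theorem 3.4 Proof

(i) Suppose $\lambda>0$, and put $K'=\gamma/\lambda\ge K$. For $t\in[0,1/K')$, define $x_t=(1-K't)/(1-t)$ and
$$P(t)=vt(1+\ell K')-t\,\Phi(K')-(1-t)\,\Phi(x_t).$$
Under $\mathbb P_I$, the mean of $e^{Z_\tau}$ is $K'$ given conviction and $x_\lambda$ given acquittal. By (A1) and Jensen's inequality, $0\le U\le P(\lambda)$.

We have $P(0)=0$ and, by (A2),
$$P'(t)=(1+\ell K')\big[v-V\big(\ell x_t,\ln(K'/x_t)\big)\big],\qquad P''(t)=-\frac{(K'-x_t)^2\,\Phi''(x_t)}{1-t}.$$
Since $x_t$ decreases in $t$ and $\Phi''(x)=x^{-2}+\ell/x$, the function $P''$ is strictly decreasing. So $P'$ is strictly concave, and
$$0\le P(\lambda)=\int_0^\lambda P'(t)\,dt<\lambda P'(\lambda/2).$$
With $e^{-n}=x_{\lambda/2}$, this gives $V(\ell e^{-n},k+n)<v$. Hence Condition 2.1 holds and $n<n_{\rm open}$. Therefore $\lambda/2=\lambda_{K'}(n)\le\lambda_K(n)<\lambda_{\rm open}$.

(ii) Since $H(n)<k+n$, comparing (2) with (3) gives $n^*>n_{\rm open}$.

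For sharpness, fix $K$ and $v>\psi(-k)$, and let $\beta_L\to\infty$. Then $V(\ell e^{-n},w)\to\psi(-w)$. So $k+n_{\rm open}$ and $H(n^*)$ both converge to the positive root of $\psi(-w)=v$. Now let $v\downarrow\psi(-k)$. Because $H(n)=k+n/2+O(n^2)$, we get $n^*/n_{\rm open}\to2$, and hence $\lambda_{\rm hide}/\lambda_{\rm open}\to2$. ∎

### A.5 Theorem 3.5 Proof

By Claim A.1, raising $\ell$ or lowering $K$ strictly lowers the left side of (3), and so raises $n^*$. This proves the monotonicity statement.

Write $u=1/K$. Then $u+\ell=m(\beta_{DM}+A\beta_L)/A$, so the two inequalities in the theorem read
$$u'\ge u,\qquad u'+\ell'\ge u+\ell.$$

*Sufficiency.* If $\ell'\ge\ell$, monotonicity suffices. So suppose that $\ell'<\ell$ and that Condition 2.1 holds under $\beta$. Fix $n=n^*(\beta)$ and $x=e^{-n}$, and regard $H$ as a function of $u$. We have
$$V(\ell x,H)=\frac{e^{-H}\psi(H)+\ell x\,\psi(-H)}{e^{-H}+\ell x}.$$
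The numerator increases in $H$ and in $\ell$, so it is smaller under $\beta'$. We show that the denominator is weakly larger.

Here $e^{-H}=D/(n+D)$, with $D=\ln\frac{1-xu}{1-u}$. Put $b_1=1-xu$ and $b_2=x(1-u)$. Then $b_1-b_2=1-x$ and $n+D=\ln(b_1/b_2)$. Differentiating,
$$\frac{\partial e^{-H}}{\partial u}=\frac{x\,n\,(1-x)}{b_1b_2\ln^2(b_1/b_2)}\ \ge\ \frac{x\,n}{1-x}\ \ge\ x .$$
The first inequality uses $\sqrt{b_1b_2}\,\ln(b_1/b_2)\le b_1-b_2$, which says that the geometric mean is at most the logarithmic mean. The second uses $n\ge1-e^{-n}$.

So $e^{-H}$ rises by at least $x(u'-u)\ge x(\ell-\ell')$, and the denominator does not fall. Thus the left side of (3) under $\beta'$ is at most $v$ at $n$. Hence $n^*(\beta')\ge n$, and $\lambda_{\rm hide}(\beta')\ge\lambda_{K'}(n)\ge\lambda_K(n)$.

For the full-disclosure benchmark, $H$ is replaced by $k+n$. Then $e^{-H}=xu$, and the same argument applies.

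*Necessity.* As $v\to\infty$, we have $n^*\to\infty$ and $\lambda_{\rm hide}\to1/K$. So $u'\ge u$ is necessary.

Next, $\lambda_{\rm hide}>0$ if and only if $v>V(\ell,k)$. As $m\to0$,
$$m\,V(\ell,k)\to\frac{A}{\beta_{DM}+A\beta_L}.$$
If the second inequality fails, then for small $m$ we can choose $v$ with $V(\ell,k)<v<V(\ell',k')$. This gives $\lambda_{\rm hide}(\beta)>0=\lambda_{\rm hide}(\beta')$. ∎

### A.6 Theorem 4.1 Proof

By (A1), $L$ maximizes $\mathbb E_I\,Q(e^{Z_\tau})$, where
$$Q(x)=(1+\ell x)\big[v-\kappa\big((h-\ln x)^+\big)\big]^+-\Phi(x).$$
The function $Q$ is continuous. It tends to $-\infty$ at $0$, and $Q(x)/x\to-\infty$ at $\infty$. So its concave envelope at $1$ is attained by a distribution on at most two points, which an exit time of $Z$ implements. As in Kamenica and Gentzkow (2011), an integrable $\tau$ is therefore optimal if and only if $e^{Z_\tau}$ lies in the set where $Q$ touches a line supporting the envelope at $1$.

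*Equilibria with convictions.* By (1), $L$ sometimes drops the case. Where she does, the line touches $-\Phi$ from above and is tangent to it. Strict convexity of $\Phi$ makes this point unique. Call it $e^{-n}$. Since $1-\gamma=e^{-n}(1-\lambda)$, (1) gives $n>0$.

Put $y=\ell e^{-n}$. By (A2), the tangent lies above $Q$ if and only if
$$v-\kappa\big((h+n-w)^+\big)\le V(y,w)\quad\text{for all }w\ge0. \tag{A9}$$
The case $w=0$ makes a trial unprofitable whenever $Z<-n$, so those points need no separate condition. Trials occur only at $Z=w-n$, for values of $w$ at which (A9) is an equality.

Now invert $\kappa$. Condition (A9) holds, with equality somewhere, if and only if
$$h+n=\max_{0\le w\le\bar w(y)}\big\{w+\kappa^{-1}(v-V(y,w))\big\}. \tag{A10}$$
The points of equality then form $\mathcal W(y)$.

Under $\mathbb P_I$, the mean of $e^{Z_\tau}$ at trial is $\gamma/\lambda\ge K$. So $\max\mathcal W(y)\ge k+n$, and hence $n\le n_{\rm lie}$ and $\lambda\le\lambda_K(n_{\rm lie})$. $L$'s payoff is the height of the tangent at $1$, namely $(1+\ell)V(\ell e^{-n},n)$, which increases in $n$. Since $\max\mathcal W\le\bar w$, we also have $n_{\rm lie}\le n_{\rm open}$.

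*Attainment.* If $n_{\rm lie}=0$, take $h=\infty$. Otherwise, let $n=n_{\rm lie}$. By the maximum theorem, $\mathcal W$ has a closed graph. Taking limits from both sides of $n$ shows that $\mathcal W(\ell e^{-n})$ contains points $w^-\le k+n\le w^+$.

Define $h$ by (A10). Let $L$ sample until $Z$ hits $-n$ or $k$. At $-n$ she drops the case. At $k$ she continues until $Z\in\{w^--n,\,w^+-n\}$ and then goes to trial. She stops only at points of contact, so this strategy is optimal. A conviction occurs exactly when $Z$ hits $k$ before $-n$. Thus $\gamma=K\lambda$ and $\lambda=\lambda_K(n)$.

*Monotonicity.* Lowering $K$ enlarges the set that defines $n_{\rm lie}$ and raises $\lambda_K$. Monotonicity in $\ell$ follows from the next claim.

**Claim A.5.** *$\max\mathcal W(y)$ is nondecreasing in $y$.*

*Proof.* Take $y_1<y_2$, and let $w_i(\cdot)$ be the inverse of $V(y_i,\cdot)$. Then $w_2\ge w_1$. With $p$ as in Claim A.1, the function $V$ solves $V_{ww}+(2p-1)V_w=1$. So the slopes $s_i(z)=V_w(y_i,w_i(z))$ satisfy
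$$s_i'=\frac1{s_i}-(2p_i-1),\qquad s_i(0)=0,$$
where $p_i$ is evaluated at $(y_i,w_i(z))$, and $p_2>p_1$.

Thus $s_2-s_1$ is strictly decreasing wherever it is positive, which forces $s_2\le s_1$. Since $w_i'=1/s_i$, the difference $w_2-w_1$ is nondecreasing. The largest maximizer $z_i$ of $w_i(z)+\kappa^{-1}(v-z)$ on $[0,v]$ therefore satisfies $z_2\ge z_1$. Hence $w_2(z_2)\ge w_1(z_1)$. ∎

### A.7 Theorem 4.2 Proof

Sufficiency follows from Theorem 4.1. With $\kappa(f)=2f$, the set $\mathcal W(y)$ consists of the maximizers of $2w-V(y,w)$ on $[0,\bar w(y)]$.

Since $V(y,w)\le1/y+w$, we have $\bar w(y)\ge v-1/y$. So the objective at $\bar w(y)$ is at least $v-2/y$. On $[0,k+n]$ it is at most $2(k+n)$. Consequently,
$$v-\frac{2}{\ell e^{-n}}>2(k+n)\quad\Longrightarrow\quad n_{\rm lie}\ge n. \tag{A11}$$
In particular, $\lambda_{\rm lie}\to1/K$ as $v\to\infty$. So $\beta'_{DM}\ge\beta_{DM}$ is necessary.

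Now suppose $\beta'_L<\beta_L$. Choose $b_0$ and $b_1$ with $\beta'_L<b_0<b_1<\beta_L$. Set $v=2/(b_0m)$ and let $m\to0$.

*Under $\beta$,* take $n=\ln(\beta_L/b_1)>0$. The left side of the inequality in (A11) is $(2/m)(1/b_0-1/b_1)$, while the right side is $O(\ln(1/m))$. So $\lambda_{\rm lie}(\beta)>0$ for small $m$.

*Under $\beta'$,* Claim A.5 shows that it suffices to prove $\max\mathcal W(\ell')<k'$ for small $m$. Suppose instead that some $w\in\mathcal W(\ell')$ satisfies $w\ge k'$, along a sequence with $m\to0$. The objective is zero at $0$, so $2w\ge V(\ell',w)$. Write
$$V(\ell',w)=p\left[\frac{e^{-w}\psi(w)}{\ell'}+\psi(-w)\right],\qquad p=\frac{\ell'e^w}{1+\ell'e^w}.$$
Since $w\ge k'\to\infty$, we have $e^{-w}\psi(w)\to1$. Also, $\ell'K'=A\beta'_L/\beta'_{DM}$ does not depend on $m$, so $p$ is bounded away from zero. Then $2w\ge V$ implies that $w$ is at least a constant multiple of $1/\ell'$. This in turn gives $p\to1$.

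Using $\psi(-w)\ge w-1\ge V/2-1$, we obtain
$$V\ge(1-o(1))\left(\frac1{\ell'}+\frac V2-1\right),\qquad\text{so that}\qquad V\ge\frac{2-o(1)}{\beta'_L\,m}>v .$$
This contradicts $w\le\bar w(\ell')$. Hence $\lambda_{\rm lie}(\beta')=0$ for small $m$. ∎
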